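\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pb}{\bar p}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}

\title{Noisy Binary Search in Graphs, up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the graph version of Binary Search, introduced by Emamjomeh-Zadeh, Kempe and Singhal, a query to a vertex is answered by ``yes'' or by an edge on a shortest path to a hidden target. Each answer is correct with probability $p>\frac12$ and is otherwise chosen by an adversary. We determine the expected number of queries needed, on the worst $n$-vertex graph, to find the target with probability $1-\delta$. For fixed $p$ and all $n$ and $\delta$, it is
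\[
(1-\delta)\left(\frac{\log_2 n}{1-H(p)}+\frac{\log_2(\log_2 n+1/\delta)}{(2p-1)\log_2\frac{p}{1-p}}\right)\pm O(1),
\]
where $H$ is the binary entropy. The best previous bound had unspecified terms $O(\log\log n)$ and $O(\log(1/\delta))$. Our lower bound holds on the path, and the dependence of the additive error on $p$ has the best possible order.

We also show that $T$ queries suffice against $k$ lies, in every graph, whenever Berlekamp's volume condition $n\sum_{j\le k}\binom Tj\le 2^T$ holds. For the noisy model with a fixed budget of queries, this gives a bound that is optimal up to an additive constant whenever $1/\mathrm{poly}(n)\le\delta\le\frac12$.
\end{abstract}

\section{Introduction}

When its comparisons are unreliable, Binary Search has two jobs. It must come upon the right element, and it must collect enough evidence to stop there. The two jobs proceed at different rates, and an exact account of the cost has to treat both.

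Emamjomeh-Zadeh, Kempe and Singhal~\cite{EKS} carried this problem from the path to arbitrary graphs. The algorithm is given a connected undirected graph $G=(V,E)$ with $n$ vertices and positive edge lengths. It looks for an unknown target $t\in V$ by querying vertices adaptively. For each query $q$, an independent coin comes up \emph{good} with a known probability $p\in(\frac12,1)$, and \emph{bad} otherwise.
\begin{itemize}
\item After a good coin, the answer is correct: it is ``yes'' if $q=t$, and otherwise it is the first edge of a shortest $q$-$t$ path. An adversary breaks ties.
\item After a bad coin, the adversary gives any answer it likes.
\end{itemize}
The adversary knows the target, the past and the current coin. The error probability must be at most $\delta$ for every target and every adversary.

The two rates will be\footnote{$\log$ is to base 2, and $H(p)=-p\log p-(1-p)\log(1-p)$.}
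\[
\C=1-H(p)\qquad\text{and}\qquad \D=(2p-1)\log\frac p{1-p}.
\]
The main theorem of~\cite{EKS} is that, for fixed $p$, an expected $(1-\delta)\frac{\log n}{\C}+o(\log n)+O(\log^2(1/\delta))$ queries suffice. The best later bound, by Dereniowski, {\L}ukasiewicz and Uzna\'nski~\cite{DLU}, is
\[
\frac{\log n+O(\log\log n)+O(\log(1/\delta))}{\C}.
\]
In Section~\ref{sec:noisy}, we give a deterministic algorithm that needs only
\[
\frac{\log n+7}{\C}+\frac{\log(1/\delta)}{\D}
\]
queries in expectation. Allowed to give up at random, it is optimal. Let $Q(n,\delta)$ be the optimal expected number of queries for the worst $n$-vertex graph, target and adversary, and put
\[
L(n,\delta)=\frac{\log n}{\C}+\frac{\log(\log n+1/\delta)}{\D}.
\]

\begin{theorem}\label{thm:main}
For all $n\ge2$, $0<\delta<1$ and $\frac12<p<1$,
\[
(1-\delta)L(n,\delta)-O\!\left(\frac{\log(2/\C)}{\C}\right)\;\le\; Q(n,\delta)\;\le\;(1-\delta)L(n,\delta)+\frac{17}{\C},
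\]
with an absolute implied constant. The lower bound holds on the path.
\end{theorem}

For fixed $p$, the two sides differ by a constant. In particular, for constant $\delta$, the second-order term is exactly $(1-\delta)(\log\log n)/\D$. The factor $\log(2/\C)$ on the left cannot be improved (Proposition~\ref{prop:limits}).

\subsection*{Bounded Lies and Fixed Budgets}

One may instead demand that the number of queries never exceed a given budget. We approach this version through the model in which at most $k$ answers are incorrect, and prove the following in Section~\ref{sec:det}.

\begin{theorem}\label{thm:volume}
If $n\sum_{j\le k}\binom Tj\le2^T$, then in every $n$-vertex graph, $T$ queries suffice to find the target when at most $k$ answers are incorrect.
\end{theorem}

Let $X_T\sim\mathrm{Bin}(T,1-p)$, and let $T_0(n,\delta)$ be the least $T$ for which some $k$ satisfies both
\begin{equation}\label{eq:T0}
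n\sum_{j\le k}\binom Tj\le 2^T\qquad\text{and}\qquad\Pr[X_T>k]\le\delta .
\end{equation}

\begin{theorem}\label{thm:budget}
In the noisy model, a budget of $T_0(n,\delta)$ queries suffices in every $n$-vertex graph. For fixed $p$ and $A$, and $n^{-A}\le\delta\le\frac12$, a budget of $T_0(n,\delta)-O(1)$ is necessary on the path.
\end{theorem}

For fixed $p$ and fixed $\delta\le\frac12$, the optimal budget is therefore
\begin{equation}\label{eq:expansion}
\frac{\log n}{\C}+z\log\frac p{1-p}\sqrt{\frac{p(1-p)\log n}{\C^3}}-\frac{\log\log n}{2\C}+O(1),
\end{equation}
where $z$ is the $(1-\delta)$-quantile of the standard normal distribution. The best previous bound was $\bigl(\log n+O(\sqrt{\log n\log(1/\delta)})+O(\log(1/\delta))\bigr)/\C$~\cite{DLU}.

\subsection*{Related Work}

Noisy search with two-way comparisons was studied by Burnashev and Zigangirov~\cite{BZ}, Feige et al.~\cite{FRPU}, and Ben-Or and Hassidim~\cite{BH}. The device of giving up at random to gain a factor $1-\delta$ appears in~\cite{BH}. Gu and Xu~\cite{GX} showed that the expected complexity of that problem is $(1\pm o(1))\bigl((1-\delta)\frac{\log n}{\C}+\frac{2\log(1/\delta)}{\D}\bigr)$ for fixed $p$. From them we take the idea of grouping neighboring elements and counting separately the queries across and within groups. A vertex query on a path has three possible answers, so lower bounds for two-way comparisons do not apply to it directly.

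For graphs, Dereniowski, Tiegel, Uzna\'nski and Wolleb-Graf~\cite{DTUW} analyzed exponential weights against $k$ lies. Their bound amounts to Theorem~\ref{thm:volume} with $\sum_{j\le k}\binom Tj$ replaced by the larger $2^{TH(k/T)}$. We reuse their idea of pairing ``yes'' and ``no'' answers at a heavy vertex, and combine it with the binomial weights of Berlekamp~\cite{Ber} and Rivest et al.~\cite{RMKWS}. For arbitrary yes/no questions, the volume condition is necessary but in general not sufficient~\cite{Ber}. The weight updates in Section~\ref{sec:noisy} are those of~\cite{DLU}; the stopping rule and its analysis are new.

The rates $\C$ and $\D$ come from Burnashev's work on coding with feedback~\cite{Bur}. Measuring progress by the drift of log-likelihoods and log-odds is standard there; see, e.g.,~\cite{NJW}. Recently, Yavas~\cite{Y2} determined the second-order term for variable-length feedback codes up to a factor $1+o(1)$, and gave codes with a constant remainder for symmetric channels~\cite{Y1}. His expansion has the same form as $(1-\delta)L(n,\delta)$. Likewise, \eqref{eq:expansion} has the form of the fixed-length expansion of Polyanskiy, Poor and Verd\'u~\cite{PPV}. These results concern arbitrary two-way questions, a random message and random noise, and they imply neither our upper nor our lower bounds.

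\subsection*{Notation and Preliminaries}

We write $\pb=1-p$, $\theta=2p-1$ and $\Lambda=p/\pb$, so that $\D=\theta\log\Lambda$. We use the standard estimates $4x(1-x)\le H(x)\le2\sqrt{x(1-x)}$ and $H(x)\le x\log(e/x)$. The first gives $\C\le\theta^2$. Also $\D\ge2\C$, because $\D/2=\KL(p\|\frac12)+\KL(\frac12\|p)$ and $\C=\KL(p\|\frac12)$.

The \emph{support} of an answer is the set of vertices for which that answer would be correct. Any answer other than ``yes'' is called a ``no.'' Given weights $\mu:V\to\mathbb R_{\ge0}$, a \emph{median} is a vertex $q$ minimizing $\sum_v\mu(v)d(q,v)$, where $d$ is the shortest-path distance. A vertex $v$ is \emph{heavy} if $\mu(v)>\mu(V)/2$. The algorithms use only one fact about graphs.

\begin{lemma}[\cite{EKS}]\label{lem:median}
At a median, the support of every edge answer has weight at most $\mu(V)/2$.
\end{lemma}

\section{Deterministic Model}\label{sec:det}

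In this section, at most $k$ answers are incorrect. Let $f_m(a)=\binom ma2^{-m}$ and $F_m(a)=\sum_{j\le a}f_m(j)$, for all integers $a$. Note that $1-F_m(a)=F_m(m-1-a)$.

The algorithm keeps the number $m$ of remaining queries and, for each vertex $v$, an allowance $a_v$ of further lies. The \emph{volume} is $\sum_vF_m(a_v)$. By the hypothesis of Theorem~\ref{thm:volume}, it starts at no more than 1. Only one kind of answer can raise it, namely a ``yes'' at a heavy vertex. In that case, the algorithm stays at the vertex until the ``yes'' has been canceled.

\begin{algorithm}[ht]
\caption{\sc Search with $k$ Lies}\label{alg:lies}
\begin{algorithmic}[1]
\STATE $m\leftarrow T$, and $a_v\leftarrow k$ for all $v$.
\WHILE{$m>0$}
\STATE Query a median $q$ for the weights $\mu(v)=f_{m-1}(a_v)$.
\IF{$q$ is heavy and the answer is ``yes''}
\STATE Keep querying $q$ until this run of queries has equally many ``yes'' and ``no'' answers, say $i$ of each. If the budget runs out first, \textbf{return} $q$.\label{line:run}
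\STATE $m\leftarrow m-2i$, and $a_v\leftarrow a_v-i$ for all $v$.
\ELSE
\STATE $m\leftarrow m-1$, and $a_v\leftarrow a_v-1$ for all $v$ outside the support of the answer.
\ENDIF
\ENDWHILE
\RETURN the vertex with $a_v\ge0$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:pair}
If $m\ge2$ and $\sum_vF_m(a_v)\le1$, then $\sum_vF_{m-2}(a_v-1)\le1$.
\end{lemma}

\begin{proof}
Conditioning on two fair coins gives $F_m(a)-F_{m-2}(a-1)=\frac14\bigl(f_{m-2}(a)-f_{m-2}(a-1)\bigr)$, which is nonnegative for $a\le\frac{m-1}2$. So we may assume that some $q$ has $a_q>\frac{m-1}2$. Put $a^*=m-1-a_q$. Then $\sum_{v\ne q}F_m(a_v)\le F_m(a^*)$. If $a^*<0$, all other allowances are negative, and we are done. Otherwise, $a_v\le a^*$ for all $v\neq q$.

The ratio $f_{m-2}(a-1)/f_m(a)=\frac{4a(m-a)}{m(m-1)}$ is nondecreasing for $0\le a\le m/2$. Hence so is the ratio of partial sums $R(a)=F_{m-2}(a-1)/F_m(a)$. It follows that
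\[
\sum_{v\ne q}F_{m-2}(a_v-1)\le R(a^*)F_m(a^*)=F_{m-2}(a^*-1)=1-F_{m-2}(a_q-1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:volume}]
For every $v$, at least $k-a_v$ of the answers are incorrect if $v$ is the target. Indeed, in a completed run, either the $i$ ``yes'' answers or the $i$ ``no'' answers are incorrect. So $a_t\ge0$ throughout.

The volume stays at most 1. An ordinary step whose answer has support $S$ changes it by $\mu(S)-\mu(V)/2$. This is not positive, by Lemma~\ref{lem:median} or because $q$ is not heavy. For a completed run, apply Lemma~\ref{lem:pair} $i$ times. When $m=0$, the volume is the number of vertices with $a_v\ge0$, so the last line returns $t$.

It remains to consider a return in Line~\ref{line:run}. We claim that when the run began, every $v\ne q$ had $a_v<\frac{m-1}2$. Otherwise, $F_m(a_q)\le1-F_m(a_v)=F_m(m-1-a_v)$. Since $\mu(q)>0$, we have $0\le a_q<m$, and so $a_q\le m-1-a_v\le\frac{m-1}2$. Then $\mu(q)\le f_{m-1}(m-1-a_v)=\mu(v)$, although $q$ is heavy. This proves the claim. The unfinished run contains more than $m/2$ ``yes'' answers, which exceeds the allowance of every $v\ne q$. Thus $q=t$.
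\end{proof}

\section{Noisy Model}\label{sec:noisy}

The upper bound in Theorem~\ref{thm:budget} is now immediate, since the number of incorrect answers is at most the number of bad coins. To obtain~\eqref{eq:expansion}, note that by the Berry--Esseen theorem, the least $k$ with $\Pr[X_T>k]\le\delta$ is $\pb T+z\sqrt{p\pb T}+O(1)$. For this $k$, Stirling's formula gives
\[
\log F_T(k)=-\C T+z\sqrt{p\pb T}\log\Lambda-\tfrac12\log T+O(1),
\]
and it remains to equate the right-hand side with $-\log n$.

We turn to the expected number of queries. The algorithm keeps multiplicative weights $\mu$ that sum to 1, and we call $o(v)=\mu(v)/(1-\mu(v))$ the \emph{odds} of $v$. The difficulty is knowing when to stop. Since the target and the answers are adversarial, $\mu$ is not a posterior distribution, and many wrong vertices may become heavy one after another. A union bound over $\log n$ such vertices costs $\Theta(\log\log n)$ extra queries.

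Instead, we put each very heavy vertex on \emph{trial}, and allow the $j$th trial an error probability of $\delta/(j(j+1))$. Later trials are stricter, but each acquittal of a wrong vertex pays for itself: while a wrong vertex is very heavy, the target gains weight at a rate strictly above $\C$. The gain is linear in the number of trials, and the added cost is only logarithmic.

\begin{algorithm}[ht]
\caption{\sc Search with Trials $(\delta)$}\label{alg:trials}
\begin{algorithmic}[1]
\STATE $\mu(v)\leftarrow1/n$ for all $v$, and $j\leftarrow0$.
\LOOP
\IF{no trial is open and some $v$ has $\mu(v)\ge4/5$}
\STATE $j\leftarrow j+1$. Open a trial of $v$.
\ENDIF
\IF{some vertex $q$ is heavy}
\STATE Query $q$. Let $S=\{q\}$ after a ``yes,'' and $S=V\setminus\{q\}$ after a ``no.''
\ELSE
\STATE Query a median. Let $S$ be the support of the answer.
\ENDIF
\STATE Multiply $\mu$ by $p$ on $S$ and by $\pb$ outside $S$, and normalize.
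\IF{a vertex $v$ is on trial}
\STATE If $o(v)$ has grown by a factor of at least $j(j+1)/\delta$ in this trial, \textbf{return} $v$.
\STATE If $\mu(v)<2/3$, close the trial.
\ENDIF
\ENDLOOP
\end{algorithmic}
\end{algorithm}

One query changes the odds of any vertex by a factor between $1/\Lambda$ and $\Lambda$. For a heavy vertex, the factor is exactly $\Lambda$ after a ``yes'' and exactly $1/\Lambda$ after a ``no.'' A vertex on trial is always heavy.

\begin{lemma}\label{lem:error}
Algorithm~\ref{alg:trials} returns a wrong vertex with probability at most $\delta$. The expected number of closed trials of $t$ is at most 1.
\end{lemma}

\begin{proof}
In a trial of $v\ne t$, each answer is ``no'' with probability at least $p$. As $p/\Lambda+\pb\Lambda=1$, the odds $o(v)$ form a nonnegative supermartingale. So the $j$th trial returns a wrong vertex with probability at most $\delta/(j(j+1))$, and these bounds sum to $\delta$. In a trial of $t$, the same argument applies to $1/o(t)$. It starts at no more than $1/4$ and must exceed $1/2$ for the trial to close. Each such trial therefore closes with conditional probability at most $1/2$.
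\end{proof}

For the next two lemmas, cut the algorithm off after an arbitrary fixed number of queries. Let $\tau_{\rm heavy}$ count the queries made while $t$ is heavy, and let $\tau_{\rm light}$ count the others. Let $W$ be the number of closed trials of wrong vertices.

\begin{lemma}\label{lem:light}
$\C\,\E\tau_{\rm light}\le\log n+\frac1{15}-\frac2{45}\E W$.
\end{lemma}

\begin{proof}
Let $B$ be the total net decrease in the weight of the vertex on trial, summed over all trials of wrong vertices so far. A closed trial contributes at least $\frac45-\frac23=\frac2{15}$, and a last unclosed one contributes at least $-\frac15$. Thus the potential
\[
Z=\log\mu(t)-B/3
\]
starts at $-\log n$ and is always at most $\frac1{15}-\frac2{45}W$. It suffices to show that its conditional expected increase is at least $\C$ when $t$ is not heavy, and at least 0 when it is.

\begin{itemize}
\item \emph{No vertex is heavy.} Then $\mu(S)\le\frac12$ for every answer, so the normalizing constant $\pb+\theta\mu(S)$ is at most $\frac12$. Hence $\mu(t)$ is multiplied by at least $2p$ after a good coin and by at least $2\pb$ after a bad one. The expected increase is at least $p\log2p+\pb\log2\pb=\C$.

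\item \emph{A vertex $v\ne t$ is heavy.} Put $y=\mu(v)$ and $u=\theta(2y-1)$. After a ``no,'' $\mu(t)$ is multiplied by $\frac{2p}{1-u}$ and $y$ becomes $y_-=\frac{2\pb y}{1-u}$. After a ``yes,'' $\mu(t)$ is multiplied by $\frac{2\pb}{1+u}$ and $y$ becomes $y_+=\frac{2py}{1+u}$. The odds of $y_+$ and $y_-$ differ by a factor $\Lambda^2$, so $y_+-y_-\le\frac12\ln\Lambda$. Therefore ``no'' gives the larger value of $Z$, whether or not $v$ is on trial, and the worst case is that ``no'' has probability exactly $p$. In that case, $\log\mu(t)$ increases in expectation by
\[
\C-p\log(1-u)-\pb\log(1+u)\ge\C+\theta u .
\]
If $v$ is not on trial, we are done. If it is, then $u\ge\theta/3$, while the expected increase of $B$ is $y\bigl(1-\frac{1-\theta^2}{1-u^2}\bigr)\le\theta^2$. So $Z$ gains at least $\C$.

\item \emph{The target is heavy.} Then $B$ does not change. With $s=\pb+\theta\mu(t)\le p$, the weight $\mu(t)$ is multiplied by $p/s\ge1$ with probability at least $p$, and otherwise by $\pb/(1-s)\le1$. The expected increase is at least $\KL(p\|s)\ge0$.\qedhere
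\end{itemize}
\end{proof}

\begin{lemma}\label{lem:heavy}
$\D\,\E\tau_{\rm heavy}\le\log(1/\delta)+2\log\Lambda+2+2\log(\E W+3)$.
\end{lemma}

\begin{proof}
Let $U=\max(0,\log o(t))$, which starts at 0. When $t$ is not heavy, $U=0$, so it cannot decrease. When $t$ is heavy, $U$ increases in expectation by at least $(p-\pb)\log\Lambda=\D$. So $\D\,\E\tau_{\rm heavy}$ is at most the expected final value of $U$.

Before any query at which $t$ is not on trial, $o(t)<4$. Hence every trial of $t$ opens with $o(t)<4\Lambda$. By the stopping rule, the final odds are at most $4\Lambda^2(J+1)^2/\delta$, where $J$ is the number of trials opened. Lemma~\ref{lem:error} gives $\E J\le\E W+2$, and Jensen's inequality completes the proof.
\end{proof}

Now add the two bounds. We have $2\log\Lambda/\D=2/\theta\le2/\C$ and $\D\ge2\C$, and $\log(x+3)-\frac2{45}x\le3.8$ for all $x\ge0$. The additive terms thus total at most $(\frac1{15}+2+1+3.8)/\C\le7/\C$. Letting the cutoff tend to infinity, we obtain the following.

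\begin{theorem}\label{thm:upper}
For every graph, target and adversary, Algorithm~\ref{alg:trials} errs with probability at most $\delta$ and makes at most $\frac{\log n+7}{\C}+\frac{\log(1/\delta)}{\D}$ queries in expectation.
\end{theorem}

For the upper bound in Theorem~\ref{thm:main}, put $\delta'=1/(\log n+1/\delta)\le\min(\delta,\frac12)$. With probability $\frac{1-\delta}{1-\delta'}$, run Algorithm~\ref{alg:trials} with parameter $\delta'$. Otherwise, return any vertex at once. This succeeds with probability at least $1-\delta$. Since $2\delta'L(n,\delta)\le3/\C$, the expected number of queries is at most
\[
(1-\delta)(1+2\delta')\bigl(L(n,\delta)+7/\C\bigr)\le(1-\delta)\bigl(L(n,\delta)+17/\C\bigr).
\]

\section{Lower Bounds}\label{sec:lower}

Both lower bounds use the same adversary on the path $0,1,\dots,n-1$. For $n\ge4$, form the $N=\lfloor(n-2)/2\rfloor$ pairs $\{2i-1,2i\}$, $1\le i\le N$. For $n\le3$, take a single pair of adjacent vertices. In both cases, $N\ge n/5$. The target is uniform on the paired vertices, and its \emph{twin} is the other vertex of its pair. After a bad coin, the adversary answers as follows.
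\begin{itemize}
\item In the target's pair, it gives the answer that is correct for the twin.
\item In any other pair, it points away from the target.
\item At an unpaired vertex, it says ``yes.''
\end{itemize}
The answers at unpaired vertices do not depend on the target, so an algorithm can simulate them itself. We may therefore assume that all queries, and the output, are paired vertices.

Until it first touches the target's pair, the algorithm is playing the following \emph{hitting game}. A cell $t$ is uniform in $\{1,\dots,N\}$. A query $q=t$ is a \emph{hit} and ends the game. Any other query is answered by $\lft$ (for $t<q$) or $\rgt$ (for $t>q$), flipped with probability $\pb$. The player may quit at any time. We count the algorithm's output as one last query in this game, so that success requires a hit.

\begin{lemma}\label{lem:hit}
If a strategy for the hitting game makes $\sigma$ queries and hits with probability $h$, then $\C\,\E\sigma\ge h\log N-O(\log(2/\C))$, with an absolute implied constant.
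\end{lemma}

Counting entropy does not quite prove this. A query to a cell of posterior probability $b$ can yield about $H(b)$ bits beyond $\C$. These extra bits could add up to $\log\sigma$, which is the very order that we wish to determine. The proof, in Appendix~\ref{app:proofs}, uses the order of the path to show that they do not.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Consider an algorithm with error at most $\delta$ that makes $\tau$ queries, where $\E\tau<\infty$. Let $\sigma$ and $h$ refer to its hitting game. Let $\tau'$ count its real queries from the hit onward, including the hit itself, with $\tau'=0$ if there is no hit. Then $\tau+1=\sigma+\tau'$. Let $\varepsilon$ be the error probability conditioned on a hit. As $h(1-\varepsilon)\ge1-\delta$, we have
\[
\varepsilon\le\delta\qquad\text{and}\qquad h\ge(1-\delta)(1+\varepsilon).
\]

Condition on a hit. Let $P$ be the joint law of the target and the transcript (including the algorithm's random bits), and let $P'$ be the joint law of the twin and the transcript. The answers before the hit do not distinguish the target from its twin. Each later query contributes $\D$ to the divergence if it lies in the target's pair, and 0 otherwise. By the chain rule, $\KL(P\|P')\le\D\,\E[\tau'\mid\text{hit}]$. The event that the output equals the first coordinate has probability $1-\varepsilon$ under $P$, and at most $\varepsilon$ under $P'$. Hence
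\[
\D\,\E[\tau'\mid\text{hit}]\ge(1-\varepsilon)\log(1/\varepsilon)-1\ge\log(1/\varepsilon)-2 .
\]
Together with Lemma~\ref{lem:hit}, this gives
\[
\E\tau\ge(1-\delta)\left(\frac{(1+\varepsilon)\log N}{\C}+\frac{\log(1/\varepsilon)}{\D}\right)-O\!\left(\frac{\log(2/\C)}{\C}\right).
\]
Since $\D\ge2\C$, we have $\varepsilon\log N/\C\ge\log(1+\varepsilon\log N)/\D$. The expression in parentheses is thus at least
\[
\frac{\log N}{\C}+\frac{\log(\log N+1/\varepsilon)}{\D}\ge L(n,\delta)-O(1/\C).\qedhere
\]
\end{proof}

The lower bound in Theorem~\ref{thm:budget} comes from a counting argument in the same game. It is also proved in Appendix~\ref{app:proofs}, along with the next proposition, which shows that neither lower bound holds in its strongest conceivable form.

\begin{proposition}\label{prop:limits}
\begin{enumerate}
\item Let $p\to\frac12$ and $n=\lfloor\C^{-1/2}\rfloor$. Then $Q(n,\frac14)=O(1/\C)$, whereas $L(n,\frac14)=\Omega(\log(1/\C)/\C)$.
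\item Let $p$ be fixed and $\delta\to0$. In every graph with three vertices, a budget of $T_0(3,\delta)-\Omega(\sqrt{\log(1/\delta)})$ suffices.
\end{enumerate}
\end{proposition}

\section{Conclusion and Open Problems}

For every fixed $p$, the expected complexity of noisy search in the worst $n$-vertex graph is now known up to an additive constant, for all $n$ and $\delta$. The same is true of the optimal fixed budget when $1/\mathrm{poly}(n)\le\delta\le\frac12$. Three questions remain.
\begin{enumerate}
\item As $p\to\frac12$, three-way answers can save $\Theta(\log(1/\C)/\C)$ queries when $n$ is small. Is this saving available in every graph when $n$ is large?
\item What is the optimal fixed budget when $\delta$ is below every inverse polynomial in $n$? By Proposition~\ref{prop:limits}, it is not always $T_0(n,\delta)-O(1)$.
\item Can the bound of Gu and Xu~\cite{GX} for two-way comparisons also be made tight up to an additive constant?
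\end{enumerate}

\appendix

\section{Lower Bound Proofs}\label{app:proofs}

\subsection*{The Hitting Lemma}

All implied constants in this part are absolute. By averaging and truncation, it suffices to prove Lemma~\ref{lem:hit} for deterministic strategies with a bounded number of queries.

Let $\rho$ be the posterior distribution of $t$. It is a point mass after a hit. For the current query $q$, write $b=\rho(q)$, $\ell=\rho(<q)$ and $r=\rho(>q)$. The outcome has distribution
\[
P(\text{hit})=b,\qquad P(\lft)=p\ell+\pb r,\qquad P(\rgt)=\pb\ell+pr .
\]
Summed over all queries, $\E\sum b=h\le1$. Call a query \emph{central} if $\ell,r\ge\frac13$, and let $M$ be the expected number of queries that are not central. We write $\sum_{\rm c}$ for a sum over the central queries, with each term evaluated just before the query. A prime denotes the value just after a query.

A cell that has been missed has posterior probability 0, so we also keep a \emph{virtual weight} $w(x)$, initially $1/N$. After an outcome $y\in\{\lft,\rgt\}$, it is multiplied by $P_x(y)/P(y)$. Here $P_x$ gives probability $p$ to $\lft$ if $x\le q$, and to $\rgt$ if $x>q$. Until the hit, $w(x)=\rho(x)$ for every cell not yet queried. Moreover, if $x\le x'$ and $j$ of the earlier queries lie in $[x,x')$, then
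\begin{equation}\label{eq:ratio}
w(x')\ge\Lambda^{-j}w(x).
\end{equation}
Earlier queries are always counted with multiplicity. Put $\hat w=\min(w,1)$, so that $b\le\hat w(q)$.

The heart of the proof is that a central query rarely lands on a cell of noticeable weight. If it does, then either much of the posterior lies on cells of similar weight, and the game will soon end, or the cell is an isolated peak. A peak requires many earlier queries near the center, but earlier queries tend to drift away from the center.

\begin{lemma}\label{lem:peaks}
There is a $\beta\in(0,\frac14]$ such that $\Sigma:=\E\sum_{\rm c}\hat w(q)^\beta\le M+O(\theta^{-4})$.
\end{lemma}

\begin{proof}
Let $\kappa=\lceil360(1-\theta^2)^{1/4}\theta^{-2}\rceil$, and let $\beta\le\frac14$ be the largest number with $\Lambda^{(\kappa-1)\beta}\le2$. Since $(1-\theta^2)^{1/4}\log\Lambda$ is bounded for $0<\theta<1$, we have $1/\beta=O(\theta^{-2})$. Define
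\[
\Psi=\sum_x\rho(x)^{1+\beta},\qquad
\xi(x)=\hat w(x)^\beta\bigl(\rho(<x)\,\rho(>x)\bigr)^{1/4},\qquad
\Xi=\sum_{\text{earlier queries }x}\xi(x).
\]
After a hit, all $\xi(x)$ are 0.

\medskip\noindent(1) \emph{At a central query, $\hat w(q)^\beta\le12\Psi+\frac5\kappa\Xi$.}
Let $z$ be the first cell with $\rho(>z)<\frac16$. Then $z>q$, and $(q,z]$ has probability more than $\frac16$.

Suppose that fewer than $\kappa$ earlier queries lie in $[q,z)$. By~\eqref{eq:ratio}, every $x\in(q,z]$ with $\rho(x)>0$ has $\rho(x)^\beta\ge\frac12\hat w(q)^\beta$. So $\Psi\ge\frac1{12}\hat w(q)^\beta$.

Otherwise, let $x$ be one of the $\kappa$ leftmost earlier queries in $[q,z)$. Then $\hat w(x)^\beta\ge\frac12\hat w(q)^\beta$ by~\eqref{eq:ratio}, while $\rho(<x)\ge\frac13$ and $\rho(>x)\ge\frac16$. As $2\cdot18^{1/4}<5$, we get $\Xi\ge\frac\kappa5\hat w(q)^\beta$.

\medskip\noindent(2) \emph{$\E\sum_{\rm c}\Psi\le\frac9{2\beta\theta^2}$.}
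Let $P(\cdot\mid x)$ be the distribution of the outcome when $t=x$. For any query and any $x$ with $\rho(x)>0$, Jensen's inequality gives
\[
\E\,\rho'(x)^{1+\beta}=\rho(x)^{1+\beta}\sum_yP(y\mid x)\left(\frac{P(y\mid x)}{P(y)}\right)^{\beta}\ge\rho(x)^{1+\beta}\,2^{\beta\KL(P(\cdot\mid x)\|P)} .
\]
So $\Psi$ is a submartingale. At a central query, $P(\lft)$ and $P(\rgt)$ are at most $p-\theta/3$, and $P(\text{hit})\le\frac13$. Every $P(\cdot\mid x)$ is therefore at total variation distance at least $\theta/3$ from $P$. Pinsker's inequality yields $\E\Psi'\ge(1+2\beta\theta^2/9)\Psi$. The claim follows because $0\le\Psi\le1$.

\medskip\noindent(3) \emph{$\E\sum_{\rm c}\Xi\le36\,\theta^{-2}(1-\theta^2)^{1/4}(\Sigma+M)$.}
If $\xi(x)=0$, it stays 0. So fix $x$ with $\xi(x)>0$, and let $P_<$ and $P_>$ be the distributions of the outcome given $t<x$ and given $t>x$. Put $\omega=P_x$ if $w(x)<1$, and $\omega=P$ otherwise. In both cases, $\hat w'(x)\le\hat w(x)\omega(y)/P(y)$ after the outcome $y\in\{\lft,\rgt\}$. Summing over these two outcomes and applying H\"older's inequality,
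\[
\frac{\E\,\xi'(x)}{\xi(x)}\le\sum_yP(y)^{1/2-\beta}\,\omega(y)^\beta\bigl(P_<(y)P_>(y)\bigr)^{1/4}\le\Bigl(\sum_y\sqrt{P_<(y)P_>(y)}\Bigr)^{1/2}\le(1-\Delta^2)^{1/4},
\]
where $\Delta$ is the total variation distance between $P_<$ and $P_>$.

For $x=q$, we have $\Delta=\theta$. For a central query and any $x$, we have $\Delta\ge\theta/3$. Indeed, if $x\ge q$, then $P_>(\rgt)=p$ and $P_<(\rgt)\le p-\theta\ell$, and the case $x\le q$ is symmetric. Since $(1-\theta^2/9)^{1/4}\le1-\theta^2/36$, every query satisfies
\[
\E\,\Xi'\le\Xi+(1-\theta^2)^{1/4}\,\hat w(q)^\beta-\tfrac{\theta^2}{36}\,\Xi\cdot\mathbf 1[\text{central}].
\]
Now sum over the queries, using that $\Xi$ starts at 0 and is nonnegative, and that $\hat w\le1$.

\medskip
By (1)--(3) and the choice of $\kappa$, we get $\Sigma\le\frac{54}{\beta\theta^2}+\frac12(\Sigma+M)$. This proves the lemma, as $\Sigma$ is finite.
\end{proof}

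\begin{proof}[Proof of Lemma~\ref{lem:hit}]
The entropy of $\rho$ starts at $\log N$. It ends at 0 after a hit, and at no more than $\log N$ otherwise. So its total expected decrease is at least $h\log N$.

A query with $b=1$ does not decrease it. For $b<1$, let $\pi=P(\lft)/(1-b)\in[\pb,p]$. The expected decrease is the mutual information between $t$ and the outcome, which is
\[
H(b)+(1-b)\bigl(H(\pi)-H(p)\bigr)\le\C+H(b)-\bigl(1-H(\pi)\bigr).
\]
If the query is not central and $b\le\frac16$, then $\min(\ell,r)/(1-b)<\frac25$, so $|\pi-\frac12|\ge\theta/10$. By Pinsker's inequality, $1-H(\pi)\ge\theta^2/50$ in this case. Thus every query that is not central has an expected decrease of at most $\C+H(b)-\frac{\theta^2}{50}(1-6b)$, and every central query one of at most $\C+H(b)$.

Put $b_0=(\theta^4/200)^4$. Distinguishing $b>b_0$ from $b\le b_0$ shows that
\[
H(b)\le b\log(e/b_0)+2(b_0b)^{1/4}.
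\]
Also, $b^{1/4}\le\hat w(q)^\beta\le1$. Summing over the queries and using $\E\sum b\le1$, we find
\[
h\log N\le\C\,\E\sigma+\log\frac e{b_0}+\frac{\theta^4}{100}(\Sigma+M)-\frac{\theta^2}{50}(M-6).
\]
By Lemma~\ref{lem:peaks}, the last two terms add up to at most $O(1)$. Finally, $\log(e/b_0)=O(\log(2/\C))$, since $\C\le\theta$.
\end{proof}

\subsection*{Fixed Budgets}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:budget}]
Implied constants here depend on $p$ and $A$. We have $T_0\ge\log n$. Taking $k=\lfloor(\frac12-\frac\theta4)T\rfloor$ in~\eqref{eq:T0} and applying Hoeffding's bound shows that $T_0=O(\log n)$. In particular, we may assume that $n$ is large.

Let $T=T_0-1$, $X=X_T$ and $\pi_j=\Pr[X=j]$. Let $k$ be least with $\Pr[X>k]\le\delta$. By the minimality of $k$ and of $T_0$,
\begin{equation}\label{eq:minimal}
\Pr[X\ge k]>\delta\qquad\text{and}\qquad n\sum_{j\le k}\binom Tj>2^T .
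\end{equation}
A median of $X$ is at least $\lfloor\pb T\rfloor$~\cite{KB}, and $\delta\le\frac12$, so $k\ge\lfloor\pb T\rfloor$. If $k_0$ satisfies~\eqref{eq:T0} for $T_0$, then $k\le k_0$ and $F_{T_0}(k_0)\le1/n=2^{-\Omega(T_0)}$. Hence there is a constant $c>0$ such that both $k/T$ and $\pb$ are at most $\frac12-4c$. Put
\[
j_1=\lfloor(\tfrac12-2c)T\rfloor\qquad\text{and}\qquad x_j=2^T\Big/\Bigl(N\binom Tj\Bigr).
\]
We need two estimates.
\begin{itemize}
\item For $j<j_1$, we have $x_{j+1}/x_j=\frac{j+1}{T-j}\le1-c$. It follows that $\sum_{j\le k}\binom Tj=O(\binom Tk)=O(\binom T{k-1})$, and~\eqref{eq:minimal} gives $x_{k-1}=O(1)$. So $x_j=O((1-c)^{j-k})$ for $k-1\le j\le j_1$.
\item The ratio $\pi_{j+1}/\pi_j=\frac{(T-j)\pb}{(j+1)p}$ is $O(1)$ for $j\ge k-1$, at most 1 for $j\ge\pb T$, and at most $1-\Omega(1)$ for $j\ge(\frac12-3c)T$. So $\pi_j=O(\pi_{k-1})$ for all $j\ge k-1$, and $\Pr[X>j_1]=o(\pi_{k-1})$.
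\end{itemize}

Suppose that an algorithm has a budget of $T_0-K$, for a large constant $K$, and fix its random bits. Its hitting game has at most $T-K+2$ queries. Let $\zeta\in\{0,1\}^T$ record the bad coins among $T$ tosses, so that the weight $|\zeta|$ is distributed as $X$. Condition on $|\zeta|=j$, where $k-1\le j\le j_1$. Then $(t,\zeta)$ is uniform on $N\binom Tj$ possibilities.

Consider a hit at query number $T-m+1$, where necessarily $m\ge K-1$. The $T-m$ earlier answers determine that query, hence $t$, and hence the first $T-m$ bits of $\zeta$. So at most $2^{T-m}\cdot2^m$ possibilities lead to such a hit, and its probability is at most $x_j$.

For a second bound, call $\zeta$ \emph{sparse} if at most $(\frac12-c)m$ of its last $m$ bits are ones. By Hoeffding's bound, at most $2^me^{-2c^2m}$ suffixes are of this kind. Hoeffding's bound also holds for sampling without replacement~\cite{Hoe}, and $j/T\le\frac12-2c$, so $\zeta$ fails to be sparse with probability at most $e^{-2c^2m}$. The probability of the hit is therefore at most
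\[
\min\bigl(x_j,\;(x_j+1)e^{-2c^2m}\bigr)\le\sqrt{x_j(x_j+1)}\;e^{-c^2m}=O\bigl((1-c)^{(j-k)/2}e^{-c^2m}\bigr).
\]
Summing over $m$ and $j$, and using the second estimate above,
\[
\Pr[\text{hit and }|\zeta|\ge k-1]\le\bigl(O(e^{-c^2K})+o(1)\bigr)\pi_{k-1}\le\pi_{k-1}
\]
for large $K$ and $n$. The algorithm thus fails with probability at least $\Pr[X\ge k-1]-\pi_{k-1}=\Pr[X\ge k]>\delta$.
\end{proof}

\subsection*{Limits of the Lower Bounds}

\begin{proof}[Proof of Proposition~\ref{prop:limits}]
Give weight 1 to three candidates and weight 0 to all other vertices. By Lemma~\ref{lem:median}, every answer at a median supports at most one of the three.

(1) Query such a median $s=\lceil18\ln(8n)\rceil$ times, and discard a candidate supported by at most $s/3$ of the answers. Since $p>\frac12$, the target is discarded with probability at most $e^{-s/18}\le\frac1{8n}$. Repeat until two candidates remain. Decide between them, with error at most $\frac18$, by a majority vote of $O(\theta^{-2})=O(1/\C)$ queries to one of them. The total is $O(n\log n+1/\C)=O(1/\C)$.

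(2) Query the median $T$ times, and return the vertex supported most often. With $\lambda=2\sqrt{p\pb}<1$, the error is at most $\Pr[X_T\ge T/2]\le\lambda^T$. On the other hand, $T_0=\Theta(\log(1/\delta))$. By the central limit theorem, for large $T_0$ the condition $3F_{T_0}(k)\le1$ forces $k<j:=\lfloor T_0/2-\sqrt{T_0}/10\rfloor$. Hence
\[
\delta\ge\Pr[X_{T_0}=j]=f_{T_0}(j)\,\lambda^{T_0}\Lambda^{T_0/2-j}\ge\lambda^{T_0-\Omega(\sqrt{T_0})},
\]
because $f_{T_0}(j)=\Omega(T_0^{-1/2})$. So $T=T_0-\Omega(\sqrt{T_0})$ queries suffice.
\end{proof}

\end{document}
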